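\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\G}{\mathcal{G}_n}
\newcommand{\Ha}{\mathcal{H}^{n-1}}
\newcommand{\dF}{d_{\mathcal{F}}}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cur}[1]{\lbrack #1\rbrack}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\Scal}{Scal}

\begin{document}

\title[Sharp positive mass stability for graphs]{Sharp intrinsic flat stability of the positive mass theorem for all asymptotically flat graphs}
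\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Lee and Sormani showed that graphs in $\E^{n+1}$ with nonnegative scalar curvature and ADM mass $m\to0$ converge to Euclidean space in the intrinsic flat sense, under hypotheses on their level sets, asymptotics and depth. We remove the hypotheses on the level sets and the uniformity of the asymptotics, and we find the optimal rate. Over a unit ball on which the height varies by a bounded amount, the intrinsic flat distance to the Euclidean ball is $O(m\log(1/m))$ if $n=3$ and $O(m^{2/(n-1)})$ if $n\ge4$. Schwarzschild space attains these rates. For geodesic balls no depth bound is needed, and pointed convergence holds exactly when the volume does not collapse at the base points. The appendix contains the Nikodym type maximal estimate that produces the rates.
\end{abstract}

\maketitle

\section{Introduction}

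By the Positive Mass Theorem \cite{SY,Witten}, the ADM mass of a complete asymptotically flat manifold with nonnegative scalar curvature is nonnegative, and it vanishes only for Euclidean space. A manifold of small mass may still contain long thin wells, so it need not be nearly Euclidean in the Gromov--Hausdorff sense. Such wells are negligible for the intrinsic flat distance $\dF$ of Sormani and Wenger \cite{SW}. This led Lee and Sormani to the following conjecture, which they proved under rotational symmetry. We give the pointed form used in \cite{HLS}.

\begin{conj}[\cite{LS}]\label{conj}
Let $M_j$ be asymptotically flat manifolds with nonnegative scalar curvature, without closed interior minimal hypersurfaces, whose boundaries are empty or outermost minimal. If their masses tend to zero, and the points $p_j$ lie on suitably chosen hypersurfaces of a fixed area, then $(M_j,p_j)$ converges to $(\E^n,0)$ in the pointed intrinsic flat sense.
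\end{conj}

For general manifolds, Dong and Song \cite{DS} proved Gromov--Hausdorff convergence in dimension three after the removal of a set with small boundary area. Wang and Zhang \cite{WZ} extended this to all dimensions. Without such a removal, Kazaras and Xu \cite{KX} constructed sequences of small mass whose intrinsic flat limit contains a shortcut and is not Euclidean. The survey \cite{Sor} discusses the forms of the conjecture that remain open.

This paper is about graphs in $\E^{n+1}$. For these, Lam \cite{Lam} proved the mass inequality, Huang and Wu \cite{HW1,HW2} proved rigidity, and Huang and Lee \cite{HL} proved stability for the extrinsic flat distance. Huang, Lee and Sormani \cite[Theorems 1.3 and 1.4]{HLS} then proved intrinsic flat stability in a class $\G(r_0,\gamma,D,\alpha)$. A step of their proof was later replaced by Allen and Perales \cite{AP} and by Huang, Lee and Perales \cite{HLP}, using the method of \cite{APS}. The graphing function $f$ of a member of this class is subject to four conditions:
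\begin{itemize}
\item almost all level sets of $f$ are strictly mean-convex and outward-minimizing;
\item the boundary lies over $B(r_0/2)$, and $|Df|\le\gamma$ outside that ball;
\item if $n=3,4$, then up to a constant $f$ is within $\gamma|x|^\alpha$ of a Schwarzschild graph for $|x|\ge r_0$;
\item the region over $B(r_0)$ has depth at most $D$.
\end{itemize}
Huang and Lee call the first condition undesirable and leave open whether the third is needed \cite[Section 1]{HL}. The convergence theorems in \cite{HLS,AP,HLP} come with no rate.

We drop these four conditions and work in the following class, which has no parameters.

\begin{defn}\label{def:G}
For $n\ge3$, let $\G$ consist of the smooth connected complete Riemannian manifolds $M^n$ with nonnegative scalar curvature, possibly with boundary, that have a smooth Riemannian isometric embedding into $\E^{n+1}$ onto the graph of a function $f\in C^\infty(\E^n\smallsetminus\overline U)\cap C^0(\E^n\smallsetminus U)$ such that:
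\begin{enumerate}
\item $U$ is a bounded open set with smooth boundary, possibly empty; $f$ is constant on each component of $\partial U$; and $|Df|\to\infty$ at $\partial U$;
\item as $|x|\to\infty$, we have $|Df|\to0$, and $f$ has a limit in $[-\infty,\infty]$.
\end{enumerate}
We identify $M$ with the graph, and write $\pi:M\to\E^n$ for the projection and $\hat x=(x,f(x))$. For a ball $B(r)\subset\E^n$ of radius $r$, with any center, we put $\Omega(r)=\pi^{-1}(B(r))$.
\end{defn}

Condition (2) is the weak notion of asymptotic flatness used in \cite{HL}, and $\G$ contains every class $\G(r_0,\gamma,D,\alpha)$. Graphs of zero mass are hyperplanes, so we always assume $0<m<\infty$. For $0<\mu\le1/2$ set
\[
\kappa_n(\mu)=\begin{cases}\mu\log(1/\mu)& n=3,\\ \mu^{2/(n-1)}& n\ge4.\end{cases}
\]
Our main result is the following.

\begin{thm}\label{thm-main}
Let $M\in\G$ have mass $m\le r^{n-2}/2$, and suppose that the oscillation of $f$ over $B(r)\smallsetminus U$ is at most $D$. Then, with $C$ depending only on $n$,
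\begin{align}
\dF\big(\Omega(r),B(r)\big)&\le C(r^n+r^{n+1})\,\kappa_n\big(m/r^{n-2}\big)+C\,m^{\frac{n-1}{n-2}}D,\label{main-F}\\
\big|\vol(\Omega(r))-\vol(B(r))\big|&\le C\,m\,r^2+C\,m^{\frac{n-1}{n-2}}D.\label{main-V}
\end{align}
\end{thm}

In $\G(r_0,\gamma,D,\alpha)$ the oscillation of $f$ over the centered ball of radius $r\ge r_0$ is at most $2D+6\gamma r$. So Theorem~\ref{thm-main} contains \cite[Theorem 1.3]{HLS}. Each term in the two estimates is necessary and has the right order.

\begin{thm}\label{thm-sharp}
There are $m_0,c>0$, depending only on $n$, such that the following holds for $m\le m_0$ and $D\ge1$. There exist $M\in\G$ of mass $m$ and a unit ball, over which $f$ has oscillation at most $D$, with
\[
\dF\big(\Omega(1),B(1)\big)\ge c\big(\kappa_n(m)+m^{\frac{n-1}{n-2}}D\big)
\quad\text{and}\quad
\vol(\Omega(1))-\vol(B(1))\ge c\big(m+m^{\frac{n-1}{n-2}}D\big).
\]
\end{thm}

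The term $\kappa_n(m)$ is attained by Schwarzschild space, so the rate cannot be improved in the classes of \cite{HLS} either. It is the extra length of a shortest path joining two points on opposite sides of the horizon.

For geodesic balls $B_p(R)\subset M$ the parameter $D$ disappears. Define the volume deficit
\[
\delta_R(p)=\big(\vol(B(R))-\vol(B_p(R))\big)_+ .
\]

\begin{thm}\label{thm-balls}
Let $M\in\G$ have mass $m\le R^{n-2}/2$. With $C=C(n)$, every $p\in M$ satisfies
\begin{align}
\vol(B_p(R))&\le\vol(B(R))+CmR^2,\label{ball-V}\\
\dF\big(B_p(R),B(R)\big)&\le C(R^n+R^{n+1})\,\kappa_n\big(m/R^{n-2}\big)+2\delta_R(p).\label{ball-F}
\end{align}
Moreover, for every Euclidean ball $B'$ of radius $R$,
\begin{equation}\label{ball-avg}
R^{-n}\int_{B'\smallsetminus U}\delta_R(\hat x)\,dx\le CmR^2 .
\end{equation}
\end{thm}

From this we determine exactly which base points give pointed convergence.

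\begin{thm}\label{thm-pted}
Let $M_j\in\G$ have masses tending to zero, and let $p_j\in M_j$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\liminf_j\vol(B_{p_j}(\rho))>0$ for every $\rho>0$.
\item[(b)] $\dF(B_{p_j}(R),B(R))\to0$ and $\vol(B_{p_j}(R))\to\vol(B(R))$ for almost every $R>0$.
\end{enumerate}
Furthermore, each $M\in\G$ has a subset $\mathcal W(M)$ such that {\rm(a)} holds whenever $p_j\notin\mathcal W(M_j)$ for all $j$. Its projection is covered by balls with radii satisfying $\sum r_i^{n-1}\le C(n)m^{\frac{n-1}{n-2}}$, and it meets each regular level set of $f$ in a set of area at most $C(n)m^{\frac{n-1}{n-2}}$.
\end{thm}

Thus the conclusion of Conjecture~\ref{conj} holds throughout $\G$. One may take the hypersurfaces to be any regular level sets of a fixed area, and the base points anywhere on them outside subsets whose areas tend to zero. The base points of \cite[Theorem 1.4]{HLS} satisfy (a), because $|Df|\le\gamma$ on a ball of fixed radius around their projections. We make no claim about manifolds that are not graphs.

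The proofs use no compactness theorem. Put $s=|Df|/\sqrt{1+|Df|^2}$ and $q=2(n-1)/(n-2)$. Nonnegative scalar curvature forces the vector field $s^qDf/|Df|$ to have nonnegative divergence. This follows from an inequality of Huang and Wu \cite{HW1}, and it is the analogue for graphs of the $p$-subharmonicity of $2$-convex functions found by Trudinger and Wang \cite{TW}.

Section~\ref{sect-back} gives this computation along with background material. In Section~\ref{sect-decay} we bound the flux of the vector field at infinity by the mass. In Section~\ref{sect-geom} we deduce that for every $t$ the set $\{s\ge t\}$ is enclosed by a hypersurface of area comparable to its area in Schwarzschild space, or smaller. We then estimate volumes and distances. Section~\ref{sect-main} builds a filling and proves Theorem~\ref{thm-main}. Section~\ref{sect-pted} proves Theorems~\ref{thm-balls} and~\ref{thm-pted}, and Section~\ref{sect-sharp} proves Theorem~\ref{thm-sharp}. The maximal estimate needed for the distance bound is proved in the appendix.

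\section{Background}\label{sect-back}

We write $a\lesssim b$ for $a\le Cb$. Unless stated otherwise, all constants depend only on $n$. Lebesgue measure is denoted by $|\cdot|$, and the Euclidean ball with center $x$ by $B(x,r)$. We set
\[
\ell=m^{\frac1{n-2}},\qquad q=\frac{2(n-1)}{n-2},\qquad\text{so that}\quad \ell^{n-1}=m^{q/2}=m^{\frac{n-1}{n-2}} .
\]

\subsection{The Intrinsic Flat Distance}

We use the integral currents of Ambrosio and Kirchheim \cite{AK}. A $k$-current $T$ in a complete metric space acts on tuples $(u,\pi_1,\dots,\pi_k)$ of Lipschitz functions with $u$ bounded. Its boundary is $\partial T(u,\pi_1,\dots,\pi_{k-1})=T(1,u,\pi_1,\dots,\pi_{k-1})$. If the $\pi_i$ are $1$-Lipschitz, then $|T(u,\pi_1,\dots,\pi_k)|\le\sup|u|\,\mass(T)$. The value is zero if some $\pi_i$ is constant on the support of $T$.

A bounded region $O\subset M$ of finite perimeter defines an integral current $\cur O$. As in \cite{HLS}, we give $O$ the restriction of the distance $d$ of $M$. Following \cite{SW}, $\dF(O,B(r))$ is the infimum of $\mass(A)+\mass(S)$ over all distance preserving maps $i,j$ of $O,B(r)$ into a common complete metric space and all integral currents $A,S$ there with
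\begin{equation}\label{flat}
i_\#\cur O-j_\#\cur{B(r)}=A+\partial S .
\end{equation}
Whenever we write $\dF$, the region is understood to have finite perimeter. This holds for $\Omega(r)$ if $\partial B(r)$ misses $\partial U$, and for both $\Omega(r)$ and $B_p(r)$ for almost every $r$.

\subsection{Covering and Elliptic Estimates}

The boxing inequality \cite{Gustin}, \cite[Section 1.2.1]{Mazya} says that a bounded open set $E\subset\E^n$ with smooth boundary can be covered by countably many balls with $\sum r_i^{n-1}\lesssim\Ha(\partial E)$.

We also use standard estimates for the operator $\Div(aD\,\cdot)$, where $a$ is measurable and $1/2\le a\le1$. A nonnegative weak subsolution $u$ satisfies the Caccioppoli inequality and $\sup_{B(r)}u^2\lesssim r^{-n}\int_{B(2r)}u^2$. A nonnegative weak supersolution $v$ on $B(4r)$ satisfies the weak Harnack inequality $(r^{-n}\int_{B(2r)}v^p)^{1/p}\le C(n,p)\inf_{B(r)}v$ for $1\le p<n/(n-2)$. See \cite[Theorems 8.17 and 8.18]{GT}.

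\subsection{Graphs of Nonnegative Scalar Curvature}

Fix $M\in\G$, and put
\[
W=\sqrt{1+|Df|^2},\qquad V=\frac{Df}{W},\qquad s=|V|,\qquad H=\Div V .
\]
Thus $H$ is the mean curvature of $M$. We set $s=1$ on $\overline U$, which makes $s$ continuous on $\E^n$. Where $Df\ne0$, let $\nu=Df/|Df|$ and $\tau=s\Div\nu$. Elsewhere let $\tau=0$.

By Reilly's formula \cite{Reilly}, $\Scal=\Div X$ for $X=W^{-2}(\Delta f\,Df-D^2f\,Df)$. The mass is
\[
m=\frac1{2(n-1)|\Sph|}\lim_{r\to\infty}\int_{|x|=r}X\cdot\frac x{|x|}\,d\Ha .
\]
It agrees with the ADM mass under the usual decay conditions \cite{Lam,HW1}. Since $\Div X\ge0$, it does not depend on the choice of origin. Replacing $f$ by $r^{-1}f(r\,\cdot)$ divides it by $r^{n-2}$.

\begin{thm}[Huang--Wu \cite{HW1,HW2}; see {\cite[Section 2]{HL}} for this form]
If $M\in\G$, then $H$ does not change sign.
\end{thm}

Replacing $f$ by $-f$ if necessary, we assume from now on that $H\ge0$. Let $\II=D^2f/W$ be the second fundamental form. The first inequality in the next lemma comes from \cite[Theorem 2.2]{HW1}.

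\begin{lem}\label{pointwise}
Where $Df\neq0$, we have, for unit vectors $v\in\E^n$ and for $1\le p\le q$,
\begin{gather}
0\le\tau\le\tfrac{q}{q-1}H,\qquad |Ds|\le H,\qquad D^2f(v,v)\ge-W^3\sqrt{2H\tau},\label{pw1}\\
\Div(s^{p-1}V)\ge\tfrac{q-p}{q-1}\,s^{p-1}H .\label{pw2}
\end{gather}
\end{lem}

\begin{proof}
The Gauss equation gives $|\II|\le H$. Let $e$ be the unit tangent vector of $M$ that projects to a positive multiple of $\nu$. Then $\II(e,e)=\partial_\nu s=H-\tau$, and $\tau$ is the trace of $\II$ on $e^\perp$. Hence $H^2\ge(H-\tau)^2+\tau^2/(n-1)$. This gives the first inequality, as $q/(q-1)=2(n-1)/n$.

Next, $|\II-H\,e\otimes e|^2=|\II|^2-H^2+2H\tau\le2H\tau$, so $\II\ge-\sqrt{2H\tau}$ as a quadratic form. The lift of $v$ to $M$ has length at most $W$, and the third inequality follows.

Write $s=\sin\vartheta$, where $\vartheta$ is the angle between the normal and the vertical. Then $|\nabla^M\vartheta|\le|\II|$ and $\cos\vartheta=1/W$. Therefore $|Ds|\le W\cos\vartheta\,|\nabla^M\vartheta|\le H$.

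Finally, $\Div(s^{p-1}V)=s^{p-1}(pH-(p-1)\tau)$, which gives \eqref{pw2}.
\end{proof}

Inequality \eqref{pw2} also holds at critical points of $f$: it is an identity if $p=1$, and both sides vanish if $p>1$.

The field $V$ extends continuously to $\partial U$ as a unit normal. It points out of $U$. Indeed, nearby level sets converge smoothly to a given component of $\partial U$, so $\tau\ge0$ shows that this component has nonnegative mean curvature with respect to $V$. Touching the component from outside by a sphere, we see that $V$ points to its unbounded side. That side contains the connected set $\E^n\smallsetminus\overline U$.

Call a vector field $Y$ \emph{admissible} if it is a nonnegative multiple of $V$ at each point, is continuous on $\E^n\smallsetminus U$, is locally Lipschitz on $\E^n\smallsetminus\overline U$, and has $\Div Y\ge0$ almost everywhere. Apply the divergence theorem on $\{\dist(\cdot,U)>\epsilon\}$ and let $\epsilon\to0$. The boundary term has a favorable sign, so
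\begin{equation}\label{flux}
\int\eta\Div Y\le\int|Y||D\eta|\qquad\text{for all }0\le\eta\in C_c^\infty(\E^n),
\end{equation}
where the integrals are over $\E^n\smallsetminus\overline U$. If $Y$ is admissible and $\psi\ge0$ is smooth and nondecreasing, then $\psi(f)Y$ is admissible and
\begin{equation}\label{psi}
\Div(\psi(f)Y)=\psi(f)\Div Y+\psi'(f)|Df||Y| .
\end{equation}

\section{Decay of the Slope at Infinity}\label{sect-decay}

Definition~\ref{def:G} prescribes no rate of decay. We show that the curvature condition supplies the Schwarzschild rate in an integral sense.

\begin{prop}\label{decay}
For all sufficiently large $r$, depending on $M$, we have
\[
\frac1r\int_{r<|x|<2r}s^q\,dx\lesssim\ell^{n-1}.
\]
Consequently, every admissible $Y$ with $|Y|\le s^q$ satisfies
\begin{equation}\label{total}
\int_{\E^n\smallsetminus\overline U}\Div Y\lesssim\ell^{n-1}.
\end{equation}
\end{prop}

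\begin{proof}
In this proof all balls are centered at the origin. Choose $r_1$ so that $\overline U\subset B(r_1)$ and $|Df|\le1$ for $|x|\ge r_1$. For $r\ge r_1$ let $F(r)=\max_{|x|=r}f$. Since $H\ge0$ and $f$ increases away from $\partial U$, the maximum principle gives $f\le F(r)$ on $B(r)\smallsetminus U$. So $F$ is nondecreasing, and its limit is $f_\infty=\lim_{|x|\to\infty}f$.

For a regular value $h\in(F(r_1),f_\infty)$, the level set $\{f=h\}$ is compact. Since $X\cdot\nu=s\tau$, the divergence theorem gives Lam's identity \cite{Lam},
\[
2(n-1)|\Sph|\,m=\int_{\{f>h\}}\Scal\,dx+\int_{\{f=h\}}s\tau\,d\Ha .
\]
By the coarea formula and $s\le|Df|$,
\begin{equation}\label{lam}
\int_{\{h_1<f\le h_2\}}s^2\tau\,dx\lesssim m(h_2-h_1)\qquad\text{for }F(r_1)\le h_1\le h_2\le f_\infty .
\end{equation}

\emph{Step 1: growth of $F$.} Fix $r\ge r_1$. Let $u=(f-F(r))_+$, extended by zero over $U$. It vanishes on $B(r)$. It is a weak subsolution of $\Div(aDu)=0$ on $\E^n$, where $a=1/W$ outside $B(r_1)$ and $a=1$ inside.

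Let $R\ge r$. Apply \eqref{flux} to $\psi(f)V$, with $\psi$ increasing to $\one_{(F(r),\infty)}$, and then use the Caccioppoli inequality. This gives
\[
\int_{B(2R)\cap\{u>0\}}H\lesssim\frac1R\int_{B(3R)}|Du|\lesssim R^{n-2}\big(F(4R)-F(r)\big).
\]
Put $J=s\sqrt{H\tau}\,\one_{\{u>0\}}$. By \eqref{lam} and the Cauchy--Schwarz inequality,
\begin{equation}\label{J}
\int_{B(2R)}J\lesssim\sqrt m\,R^{\frac{n-2}2}\big(F(4R)-F(r)\big).
\end{equation}

Let $f_\rho$ denote the radial derivative. At points where $u>0$ and $f_\rho>0$, \eqref{pw1} gives $-\partial_\rho(f_\rho^2)\lesssim J$. Starting at such a point, integrate outward along the ray until $f_\rho$ first vanishes, or to infinity, where $f_\rho\to0$. On this interval $u$ stays positive. Hence, for $\omega\in\Sph$ and almost every $\rho$,
\[
(\partial_\rho u)_+^2(\rho\omega)\lesssim\int_r^\infty J(t\omega)\,dt,
\qquad\text{and so}\qquad
\sup_{\rho\le4r}u(\rho\omega)^2\lesssim r^2\int_r^\infty J(t\omega)\,dt .
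\]
The local bound for subsolutions and \eqref{J} now give
\[
\frac{(F(2r)-F(r))^2}{r^2}\lesssim\int\frac{J(y)}{|y|^{n-1}}\,dy\lesssim\sqrt m\sum_{R=r,2r,4r,\dots}R^{-n/2}\big(F(4R)-F(r)\big).
\]
Let $\epsilon(r)=\sup_{\rho\ge r}(F(2\rho)-F(\rho))/\rho$. This function is nonincreasing and at most $1$. Since $F(4R)-F(r)\le4R\epsilon(r)$ and $n\ge3$, the right side above is $\lesssim\sqrt m\,r^{1-n/2}\epsilon(r)$. Applying this at every radius $\rho\ge r$ yields $\epsilon(r)^2\lesssim\sqrt m\,r^{1-n/2}\epsilon(r)$. Therefore
\begin{equation}\label{growth}
F(2r)-F(r)\lesssim\sqrt m\,r^{2-n/2}.
\end{equation}

\emph{Step 2: the $L^1$ bound.} Let $r\ge16r_1$, $\delta=\sqrt m\,r^{2-n/2}$ and $v=F(16r)-f+\delta$. Then $v$ is a positive supersolution on $\{r/16<|x|<16r\}$. By \eqref{growth}, its minimum on $\{|x|=8r\}$ is $\lesssim\delta$. The weak Harnack inequality along chains of balls shows that the average of $v^{1+1/n}$ over $\{r/8<|x|<8r\}$ is $\lesssim\delta^{1+1/n}$.

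Let $\eta$ be a cutoff supported in that annulus and equal to $1$ on $\{r/4<|x|<4r\}$. Testing with $\eta^2v^{-1/n}$ gives
\[
\int\eta^2v^{-1-1/n}|Dv|^2\lesssim\int v^{1-1/n}|D\eta|^2\lesssim r^{n-2}\delta^{1-1/n}.
\]
By the Cauchy--Schwarz inequality, the average of $|Df|$ over $\{r/4<|x|<4r\}$ is $\lesssim\delta/r$. The same then holds for $s$.

\emph{Step 3: the $L^q$ bound.} Let $1\le p<q$, and let $\eta$ be a cutoff supported outside $B(r_1)$. By \eqref{pw1}, \eqref{pw2} and \eqref{flux},
\[
\int\eta|D(s^p)|\le p\int\eta s^{p-1}H\le C(n,p)\int s^p|D\eta| .
\]
The Sobolev inequality gives $\|\eta s^p\|_{n/(n-1)}\le C(n,p)\int s^p|D\eta|$. Apply this on shrinking annuli with $p=(n/(n-1))^k$, for $k=0,1,\dots$, as long as $p<q$. The number of steps depends only on $n$. We find that the average of $s^q$ over $\{r<|x|<2r\}$ is $\lesssim(\delta/r)^q=\ell^{n-1}r^{1-n}$, which is the first assertion.

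For \eqref{total}, apply \eqref{flux} with $\eta=1$ on $B(r)$ and $\eta=0$ outside $B(2r)$, and let $r\to\infty$.
\end{proof}

\section{Geometric Estimates}\label{sect-geom}

\subsection{The Steep Region Is Small}

\begin{prop}\label{steep}
For each $t\in(0,1]$ there is $t'\in(t/2,t)$ such that $E_t=\{s>t'\}$ is a bounded open set with smooth boundary and
\begin{equation}\label{area}
\Ha(\partial E_t)\lesssim(m/t^2)^{\frac{n-1}{n-2}} .
\end{equation}
In particular, $\{s\ge t\}$ is covered by balls with $\sum r_i^{n-1}\lesssim(m/t^2)^{\frac{n-1}{n-2}}$, and $|\{s\ge t\}|\lesssim(m/t^2)^{\frac n{n-2}}$. Moreover, for $h_1<h_2$,
\begin{equation}\label{slab}
\int_{\{h_1<f<h_2\}}s^q|Df|\,dx\lesssim\ell^{n-1}(h_2-h_1).
\end{equation}
\end{prop}

\begin{proof}
Let $Y=\min(s,t/2)^{q-1}V$. By \eqref{pw2} its divergence is nonnegative on $\{s<t/2\}$. Almost everywhere on $\{s\ge t/2\}$ the divergence equals $(t/2)^{q-1}H$. So $Y$ is admissible, and \eqref{pw1} and \eqref{total} give
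\[
\int_{\{t/2<s<t\}}|Ds|\le\int_{\{t/2<s<t\}}H\lesssim t^{1-q}\ell^{n-1}.
\]
By the coarea formula and Sard's theorem, $s$ has a regular value $t'\in(t/2,t)$ with $\Ha(\{s=t'\})\lesssim t^{-q}\ell^{n-1}$. The set $E_t$ is bounded because $s\to0$ at infinity. This proves \eqref{area}. The next two claims follow from the boxing and isoperimetric inequalities.

For \eqref{slab}, apply \eqref{psi} and \eqref{total} to $\psi(f)s^{q-1}V$, where $0\le\psi\le1$ and $\psi'$ approximates $\one_{(h_1,h_2)}/(h_2-h_1)$.
\end{proof}

\begin{rmrk}
On the Schwarzschild graph $s^2=2m|x|^{2-n}$, so \eqref{area} has the right order for every $t$. Outside $E_t$ the metric differs from the Euclidean one by $O(t^2)$ when $t\le1/2$. For general manifolds, \cite[Theorem 1.2]{WZ} removes a set with the same boundary area and obtains an error $O(t)$.
\end{rmrk}

From now on $E=E_{1/2}$. Thus $\overline U\subset E$ and $\Ha(\partial E)\lesssim\ell^{n-1}$. Outside $E$ we have $W\le1+s^2\le2$.

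\subsection{Volume Bounds}

For a Borel set $O\subset M$ let $\exc(O)=\vol(O)-|\pi(O)|=\int_{\pi(O)}(W-1)$.

\begin{lem}\label{excess}
For every ball $B(r)$ we have $\int_{B(r)}s^2\lesssim mr^2$. If $\pi(O)\subset B(r)$ and $f$ has oscillation at most $D$ on $\pi(O)$, then
\[
0\le\exc(O)\lesssim mr^2+\ell^{n-1}D .
\]
\end{lem}

\begin{proof}
By Proposition~\ref{steep},
\[
\int_{B(r)}s^2\lesssim\int_0^\infty\min\{r^n,(m/w)^{\frac n{n-2}}\}\,dw\lesssim mr^2 .
\]
Where $s\le1/2$ we have $W-1\le s^2$. Where $s>1/2$ we have $W=|Df|/s\lesssim s^q|Df|$, and \eqref{slab} applies.
\end{proof}

\subsection{Distance Bounds}

For $x\in\E^n$ define
\[
P(x)=\int_{\partial E}|x-z|^{1-n}\,d\Ha(z).
\]
Radial projection shows that
\begin{equation}\label{shadow}
\Ha\big(\{v\in\Sph:\text{ the ray }x+[0,\infty)v\text{ meets }\overline E\}\big)\le P(x).
\end{equation}
This includes the case $x\in\partial E$, where $P(x)=\infty$. In particular $P\ge|\Sph|$ on $\overline E$.

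In the rest of this subsection $B=B(0,1)$ and $m\le1/2$. Put
\begin{equation}\label{sigma}
\theta=m^{\frac1{n-1}},\qquad d\sigma=\big(\one_B+m^{-1}\one_{\{1-m<|x|<1\}}\big)\,dx .
\end{equation}
The measure $\sigma$ has total mass comparable to $1$. Its second term will control the boundary of our filling. For a bounded Borel function $G\ge0$ define
\begin{equation}\label{Q}
QG(x)=\sup_{e\in\Sph}\ \theta^{1-n}\int_{\{v\in\Sph:\,|v-e|\le\theta\}}\int_0^2G(x+tv)\,dt\,dv .
\end{equation}
Proposition~\ref{steep} shows that $G=s^2$ satisfies the hypothesis of Theorem~\ref{app-thm} in the appendix. That theorem and Lemma~\ref{sigma-lem}(ii) give
\begin{equation}\label{PQ}
\int Q(s^2)\,d\sigma\lesssim\kappa_n(m),\qquad\int P\,d\sigma\lesssim\ell^{n-1}\log(1/m)\lesssim m .
\end{equation}

As in \cite{APS}, we estimate distances by averaging over a family of paths. Here the width of the family depends on the endpoints.

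\begin{prop}\label{distance}
There are a Borel set $\Gamma\subset B\smallsetminus\overline E$ and a Borel function $\varphi_0\ge\theta^2$ on $\Gamma$ such that $\sigma(B\smallsetminus\Gamma)\lesssim m$, $\int_\Gamma\varphi_0\,d\sigma\lesssim\kappa_n(m)$, and
\[
d(\hat x,\hat y)\le|x-y|+\varphi_0(x)+\varphi_0(y)\qquad\text{for all }x,y\in\Gamma .
\]
\end{prop}

\begin{proof}
Let $C_1$ be a large constant, to be fixed below, and put
\[
\Gamma=\{x\in B:P(x)\le1/(2C_1)\},\qquad\varphi_0=C\big(\theta^2+P^{\frac2{n-1}}+Q(s^2)\big).
\]
For large $C_1$ the set $\Gamma$ misses $\overline E$. The two integral bounds follow from \eqref{PQ} and H\"older's inequality, since $2/(n-1)\le1$ and $m\le\theta^2\lesssim\kappa_n(m)$.

Take distinct $x,y\in\Gamma$. Let $L=|x-y|$ and
\[
\alpha=\max\Big\{\theta,\ \big(C_1P(x)+C_1P(y)\big)^{\frac1{n-1}}\Big\}\le1 .
\]
The hyperplane bisecting $[x,y]$ meets $B$ in a disk of radius at least $L/2$ that contains the midpoint. Let $\Delta$ be the part of this disk within distance $\alpha L$ of the midpoint. Then $\Ha(\Delta)\gtrsim(\alpha L)^{n-1}$.

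Choose $z$ uniformly at random in $\Delta$. The direction $(z-x)/|z-x|$ lies in a fixed spherical cap of radius $2\alpha$. Its density is $\lesssim\alpha^{1-n}$, because the map from $z$ to this direction has Jacobian $\frac L2|z-x|^{-n}\gtrsim L^{1-n}$. By \eqref{shadow}, the segment $[x,z]$ meets $\overline E$ with probability $\lesssim\alpha^{1-n}P(x)$. The cap is covered by $\lesssim(\alpha/\theta)^{n-1}$ caps of radius $\theta$, so the expected value of $\int_{[x,z]}s^2$ is $\lesssim Q(s^2)(x)$. The same statements hold for $y$.

Fix $C_1$ so large that both segments miss $\overline E$ with probability at least $1/2$. By Markov's inequality there is a point $z$ for which both miss $\overline E$ and
\[
\int_{[x,z]\cup[z,y]}s^2\lesssim Q(s^2)(x)+Q(s^2)(y).
\]
This broken line has Euclidean length at most $L\sqrt{1+4\alpha^2}\le L+4\alpha^2$. Along it $W\le1+s^2$. So its lift to $M$ has length at most $L+\varphi_0(x)+\varphi_0(y)$, provided $C$ is large.
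\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sect-main}

We compare an arbitrary subregion of $\Omega(r)$ with $B(r)$, so that the result applies to geodesic balls as well. The height of the filling varies from point to point and is linear in the distortion of distances.

\begin{prop}\label{filling}
Let $m\le r^{n-2}/2$, and let $O\subset\Omega(r)$ have finite perimeter. Then
\[
\dF(O,B(r))\le C(r^n+r^{n+1})\,\kappa_n(m/r^{n-2})+\exc(O)+2\,|B(r)\smallsetminus\pi(O)| .
\]
\end{prop}

\begin{proof}
By translation and scaling, it suffices to treat $B=B(0,1)$ and to arrange \eqref{flat} with
\begin{equation}\label{goal}
\mass(S)\lesssim\kappa,\qquad\mass(A)\le C\kappa+\exc(O)+2|B\smallsetminus\pi(O)|,\qquad\text{where }\kappa=\kappa_n(m).
\end{equation}
Take $\Gamma$ and $\varphi_0$ from Proposition~\ref{distance}. If $\Gamma$ is empty, then $\kappa\gtrsim1$ and we take $S=0$. Otherwise define on $M$
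\[
\varphi(p)=\inf_{x\in\Gamma}\big(\varphi_0(x)+2d(p,\hat x)\big)\ge\theta^2 .
\]
This function is $2$-Lipschitz. Since $\pi$ is $1$-Lipschitz, the triangle inequality gives
\begin{equation}\label{two-sided}
|\pi p-\pi p'|\le d(p,p')\le|\pi p-\pi p'|+\varphi(p)+\varphi(p')\qquad\text{for all }p,p'\in M .
\end{equation}

\emph{The good region.} Write $\varphi(x)$ for $\varphi(\hat x)$. Off $\overline E$ this function is locally Lipschitz, with $|D\varphi|\le4$. Let $\varphi_1=\min(\varphi,1)$ off $\overline E$ and $\varphi_1=1$ on $\overline E$. As $\varphi\le\varphi_0$ on $\Gamma$, we have $\int\varphi_1\,d\sigma\lesssim\kappa$. Hence $\int_B\varphi_1\lesssim\kappa$, and some $r'\in(1-m,1)$ satisfies $\int_{|x|=r'}\varphi_1\lesssim\kappa$. By the coarea formula, some $\lambda\in(1/2,1)$ satisfies $\Ha(\{\varphi=\lambda\}\cap B\smallsetminus\overline E)\lesssim\kappa$. Put
\[
K=\{x\in B(0,r')\smallsetminus\overline E:\ \varphi(x)<\lambda\}.
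\]
The boundary of $K$ lies in the union of $\partial E$, the sphere $\{|x|=r'\}$ and the chosen level set. So $K$ has finite perimeter. Since $\varphi\le1$ on $\overline K$ and $\ell^{n-1}\le m$, we obtain
\begin{equation}\label{K}
|B\smallsetminus K|+\int_K\varphi+\int_{\partial K}\varphi\,d\Ha\lesssim\kappa .
\end{equation}

\emph{The filling.} Extend the metrics of $M$ and $\E^n$ to their disjoint union by
\[
d(p,y)=\inf_{p'\in M}\big(d(p,p')+\varphi(p')+|\pi p'-y|\big),\qquad p\in M,\ y\in\E^n .
\]
The two inequalities in \eqref{two-sided} give $|y-y'|\le d(p,y)+d(p,y')$ and $d(p,p')\le d(p,y)+d(p',y)$. The remaining triangle inequalities are immediate. Embed this metric space isometrically in a Banach space, and let $i$ and $j$ be the resulting maps of $M$ and $\E^n$. Consider the Lipschitz homotopy
\[
\Phi(t,x)=(1-t)\,j(x)+t\,i(\hat x),\qquad(t,x)\in[0,1]\times\overline K .
\]
Its speed in $t$ is at most $\varphi(x)$, and its local Lipschitz constant in $x$ is at most $2$. So if we compose $\Phi$ with $k+1$ functions of Lipschitz constant $1$, the Jacobian on any $(k+1)$-plane containing $\partial_t$ is $\lesssim\varphi(x)$. By the definition of mass and \eqref{K}, the integral currents
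\[
S=\Phi_\#\big([0,1]\times\cur K\big),\qquad A_0=\Phi_\#\big([0,1]\times\partial\cur K\big)
\]
have mass $\lesssim\kappa$. With $\hat K=\pi^{-1}(K)$, the homotopy formula reads $i_\#\cur{\hat K}-j_\#\cur K=A_0+\partial S$. Thus \eqref{flat} holds with
\[
A=A_0+i_\#\big(\cur O-\cur{\hat K}\big)-j_\#\cur{B\smallsetminus K}.
\]
Finally, $\vol(O\smallsetminus\hat K)\le\exc(O)+|B\smallsetminus K|$ and $\vol(\hat K\smallsetminus O)\le2|B\smallsetminus\pi(O)|$. Together with \eqref{K}, these give \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Take $O=\Omega(r)$. By Proposition~\ref{steep} with $t=1$, and since $\ell\le r$,
\[
|B(r)\smallsetminus\pi(O)|\le|U|\lesssim\ell^n\le mr^2 .
\]
Lemma~\ref{excess} now gives \eqref{main-V}. Since $mr^2\lesssim r^n\kappa_n(m/r^{n-2})$, Lemma~\ref{excess} and Proposition~\ref{filling} give \eqref{main-F}.
\end{proof}

\begin{rmrk}
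The paths in Proposition~\ref{distance} stay over the ball. So when $\overline U\subset B(r)$, the same proof gives \eqref{main-F} for the induced length metric of $\Omega(r)$.
\end{rmrk}

\section{Proof of Pointed Convergence}\label{sect-pted}

\begin{proof}[Proof of Theorem~\ref{thm-balls}]
Let $p=\hat x$ and $O=B_p(R)$. Then $\pi(O)\subset B(x,R)$, and $f$ has oscillation at most $2R$ on $\pi(O)$. Since $\ell\le R$, Lemma~\ref{excess} gives
\begin{equation}\label{exc-ball}
\exc(B_p(R))\lesssim mR^2+\ell^{n-1}R\lesssim mR^2 .
\end{equation}
This proves \eqref{ball-V}. We also have $|B(x,R)\smallsetminus\pi(O)|\le\delta_R(p)+\exc(O)$, so Proposition~\ref{filling} gives \eqref{ball-F}.

If the ray from $x$ in direction $v$ misses $\overline E$, then $x+tv\in\pi(O)$ for all $0\le t<R-\int_0^Rs^2(x+t'v)\,dt'$. By \eqref{shadow} and polar coordinates,
\[
\delta_R(\hat x)\le|B(x,R)\smallsetminus\pi(O)|\le R^nP(x)+R^{n-1}\int_{B(x,R)}\frac{s^2(z)}{|x-z|^{n-1}}\,dz .
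\]
Integrate over $x\in B'\smallsetminus U$. For every $z$ we have $\int_{B'}|x-z|^{1-n}dx\lesssim R$. By Lemma~\ref{excess}, the result is $\lesssim R^{n+1}\ell^{n-1}+R^n\,mR^2$, and \eqref{ball-avg} follows.
\end{proof}

The next lemma locates the points at which volume can collapse.

\begin{lem}\label{wells}
There is $\beta=\beta(n)>0$ with the following property. Let $\mathcal W(M)$ be the set of points $\hat x$ such that either $x\in\overline E$, or $\Ha(\partial E\cap B(x,\rho))>\beta\rho^{n-1}$ for some $\rho>0$. Then $\vol(B_p(\rho))\ge\beta\rho^n$ for all $p\notin\mathcal W(M)$ and all $\rho>0$.
\end{lem}

\begin{proof}
Let $p=\hat x\notin\mathcal W(M)$. Put $O_\rho=\pi(B_p(\rho))\smallsetminus\overline E\subset B(x,\rho)$ and $v(\rho)=|O_\rho|$. Off $\overline E$, the function $y\mapsto d(p,\hat y)$ has gradient at most $2$. The coarea formula and the isoperimetric inequality give, for almost every $\rho$,
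\[
c\,v(\rho)^{\frac{n-1}n}\le\Ha(\partial O_\rho)\le2v'(\rho)+\beta\rho^{n-1}.
\]
For small $\rho$ we have $v(\rho)\ge|B(\rho/2)|$. Choose $\beta<|B(1/2)|$ so small that $c\beta^{\frac{n-1}n}\ge(4n+1)\beta$.

Suppose that $v(\rho)\ge\beta\rho^n$ on $(0,\rho_1)$. Then $v'\ge2n\beta\rho^{n-1}$ almost everywhere there. Since $v$ is nondecreasing, $v(\rho_1)\ge2\beta\rho_1^n$, and the inequality $v(\rho)\ge\beta\rho^n$ persists beyond $\rho_1$. It therefore holds for all $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-pted}]
Clearly (b) implies (a). Assume (a), and fix $R>0$ and $0<\epsilon\le R/2$. By \eqref{exc-ball}, the measure of $\pi(B_{p_j}(\epsilon))$ is bounded away from zero for large $j$. By \eqref{ball-avg} with radius $R-\epsilon$, there are points $p_j'\in B_{p_j}(\epsilon)$ with $\delta_{R-\epsilon}(p_j')\to0$. Since $B_{p_j'}(R-\epsilon)\subset B_{p_j}(R)$,
\[
\limsup_{j\to\infty}\delta_R(p_j)\le\vol(B(R))-\vol(B(R-\epsilon)).
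\]
Letting $\epsilon\to0$ gives $\delta_R(p_j)\to0$. Now (b) follows from \eqref{ball-V} and \eqref{ball-F}.

By Lemma~\ref{wells}, (a) holds if $p_j\notin\mathcal W(M_j)$. We cover $\overline E\subset\{s\ge1/4\}$ using Proposition~\ref{steep}. We cover the rest of $\pi(\mathcal W(M))$ using the Vitali covering lemma and $\Ha(\partial E)\lesssim\ell^{n-1}$. The resulting balls satisfy $\sum r_i^{n-1}\lesssim\ell^{n-1}$.

It remains to show that a regular level set $\{f=h\}$ has area $\lesssim\rho^{n-1}$ in each ball of radius $\rho$. For $t>0$ the field $Y=V/\max(s,t)$ is admissible, since its divergence is $H/t$ where $s<t$ and $\tau/s$ where $s>t$. Apply \eqref{flux} to $\psi(f)Y$, with $0\le\psi\le1$, and let $t\to0$. By \eqref{psi} we get $\int\eta\,\psi'(f)|Df|\le\int|D\eta|$. Letting $\psi$ tend to $\one_{(h,\infty)}$ gives $\int_{\{f=h\}}\eta\,d\Ha\le\int|D\eta|$. The area bound follows by taking $\eta$ to be a cutoff for the ball.
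\end{proof}

\section{Proof of Optimality}\label{sect-sharp}

Theorem~\ref{thm-sharp} follows from the two lemmas below. We use the first if $D\le10$ or $m^{\frac{n-1}{n-2}}D\le m$, and the second if $D\geq 10$ and $m^{\frac{n-1}{n-2}}D\ge\kappa_n(m)$. In the remaining range we use an example having both features; see the end of this section.

In the proofs, we fix any decomposition \eqref{flat} for $O=\Omega(1)$ and let $\epsilon=\mass(A)+\mass(S)$. We extend the $n+1$ coordinate functions of $\E^{n+1}$ from $i(\Omega(1))$ to $1$-Lipschitz functions $\pi_1,\dots,\pi_{n+1}$ on the common metric space.

\begin{lem}\label{schw}
Let $M$ be the Schwarzschild graph of small mass $m$, and let $B(1)$ be a unit ball containing $B(0,1/4)$. Then $f$ has oscillation at most $1$ over $B(1)\smallsetminus U$, and
\[
\dF(\Omega(1),B(1))\gtrsim\kappa_n(m),\qquad\vol(\Omega(1))-\vol(B(1))\gtrsim m .
\]
\end{lem}

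\begin{proof}
We have $W=(1-2m|x|^{2-n})^{-1/2}\ge1+m|x|^{2-n}$ and $|U|\lesssim\ell^n=o(m)$. The claims about oscillation and volume follow.

Fix $\rho\in(1/8,1/4)$ and orthonormal vectors $e_1,e_2$. Let $p_1,\dots,p_4$ be the points of $M$ over $\rho e_1,\rho e_2,-\rho e_1,-\rho e_2$. Lifting the chords shows that the four sides of this quadrilateral have length at most $\sqrt2\rho+Cm$.

To estimate a diagonal, take a path from $p_1$ to $p_3$, and let $b$ be the minimum of the radius $r=|x|$ along it. Let $\vartheta$ be the angle between $x$ and $e_1$. The speed of the path is at least
\[
\sqrt{W^2\dot r^2+r^2\dot\vartheta^2}\ge W\sqrt{1-b^2/r^2}\,|\dot r|+b|\dot\vartheta| .
\]
So its length is at least $\pi b+2\int_b^\rho W\sqrt{1-b^2/r^2}\,dr$. With $W$ replaced by $1$, this expression equals $2\sqrt{\rho^2-b^2}+2b\arcsin(b/\rho)$, which is at least $2\rho+b^2$. Hence the length is at least
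\[
2\rho+b^2+m\int_{\min(2b,1/8)}^{1/8}r^{2-n}\,dr\ge2\rho+c\,\kappa_n(m).
\]
For the last step, compare $b$ with $m^{1/(n-1)}$ if $n\ge4$, and with $m^{1/4}$ if $n=3$. The other diagonal has the same length.

Now let $u=\min\{1,\dist(\cdot,j(B(1)))\}$. Evaluating \eqref{flat} on $(u,\pi_1,\dots,\pi_n)$ gives
\[
\int_{B(1)\smallsetminus U}u(i(\hat x))\,dx\le\epsilon .
\]
By averaging, we can choose $\rho,e_1,e_2$ so that $\sum_ku(i(p_k))\lesssim\epsilon$. We may assume that $\epsilon$ is small. Then there are points $y_1,\dots,y_4\in B(1)$ with $\big||y_k-y_l|-d(p_k,p_l)\big|\lesssim\epsilon$. For four points of Euclidean space, the sum of the squared diagonals is at most the sum of the squared sides. Therefore
\[
2\big(2\rho+c\kappa_n(m)-C\epsilon\big)^2\le4\big(\sqrt2\rho+Cm+C\epsilon\big)^2 .
\]
Since $m=o(\kappa_n(m))$, this forces $\epsilon\gtrsim\kappa_n(m)$.
\end{proof}

The second example is a rotationally symmetric well of the kind constructed in \cite{LS}.

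\begin{lem}\label{well}
For small $m$ and $D\ge10$, there are $M\in\G$ of mass $m$ and a unit ball over which $f$ has oscillation at most $D$, such that
\[
\dF(\Omega(1),B(1))\gtrsim\ell^{n-1}D,\qquad\vol(\Omega(1))-\vol(B(1))\gtrsim m+\ell^{n-1}D .
\]
\end{lem}

\begin{proof}
Fix a smooth function $s_0:[0,\infty)\to[0,1]$ such that $s_0(\rho)=\rho$ near $0$, $s_0=1$ on some interval, and $\rho^{n-2}s_0^2$ is nondecreasing and equal to $1$ for large $\rho$. For $t\in[1/2,1)$ let $a=(2m/t^2)^{1/(n-2)}$, which is comparable to $\ell$. Define a radial function by
\[
f(0)=0,\qquad f'=\frac{s}{\sqrt{1-s^2}},\qquad s(\rho)=t\,s_0(\rho/a).
\]
Its graph has mass $m$ and $\Scal=(n-1)\rho^{1-n}(\rho^{n-2}s^2)'\ge0$, so it lies in $\G$. It is a Schwarzschild graph for $\rho\ge C\ell$.

The value $f(2)$ is less than $2$ when $t=1/2$, and it tends to infinity as $t\to1$. Choose $t$ with $f(2)=D$, and let $B(1)=B(e_1,1)$, where $e_1$ is the first coordinate vector.

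Outside an interval $[c\ell,C\ell]$ we have $f'\le1$. So for $h\in[2,D-2]$, the level set $\{f=h\}$ is a sphere whose radius $\rho$ is comparable to $\ell$. It meets $B(1)$ in the cap $\{x_1>\rho^2/2\}$. The projection of this cap to $\{x_1=0\}$ has area $\gtrsim\ell^{n-1}$. By the coarea formula,
\[
\int_{B(1)}(W-1)\ge\int_{B(1)\cap\{2<f<D-2\}}(|Df|-1)\gtrsim\ell^{n-1}D .
\]
Integrating over $B(e_1,1/2)$ instead gives $\int_{B(1)}(W-1)\gtrsim m$. This proves the volume bound.

The set $\pi_{n+1}(j(B(1)))$ lies in an interval of length $2$. So there is an interval $I\subset[2,D-2]$ of length $(D-6)/2$ such that this set lies on one side of the interior of $I$. Let $\psi:\R\to I$ be the nearest point projection. Then $\psi\circ\pi_{n+1}$ is constant on $j(B(1))$. Evaluate \eqref{flat} on $(1,\psi\circ\pi_{n+1},\pi_2,\dots,\pi_n)$. Both $j_\#\cur{B(1)}$ and $\partial S$ contribute zero, so
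\[
\epsilon\ge\int_{B(1)}\psi'(f)\,\partial_1f\,dx=\int_I\int_{\{f=h\}\cap B(1)}\nu_1\,d\Ha\,dh\gtrsim\ell^{n-1}D .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
If $D\le10$ or $\ell^{n-1}D\le m$, then $\ell^{n-1}D\lesssim m\lesssim\kappa_n(m)$, and Lemma~\ref{schw} gives both bounds. If $D\ge10$ and $\ell^{n-1}D\ge\kappa_n(m)$, then Lemma~\ref{well} gives both bounds.

In the remaining range, take the graph of Lemma~\ref{well} with the centered ball $B(0,1)$. The oscillation of $f$ over this ball is at most $D$. The volume estimate in that lemma applies, with whole spheres in place of caps and the annulus $\{1/2<|x|<1\}$ in place of $B(e_1,1/2)$. It gives the required volume bound.

The proof of $\dF\gtrsim\kappa_n(m)$ in Lemma~\ref{schw} applies as well. It uses only rotational symmetry, the inequality $W\ge1$, and the Schwarzschild form of $W$ for $|x|\ge C\ell$. Indeed, the lower limit $2b$ of the integral there is merely replaced by $\max(2b,C\ell)$, and $\ell=o(m^{1/(n-1)})$. Since $\ell^{n-1}D\le\kappa_n(m)$ in this range, the proof is complete.
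\end{proof}

\section{Appendix}\label{sect-app}

This appendix concerns only Euclidean space. Let $0<m\le1/2$, and let $\theta$, $\sigma$ and $Q$ be as in \eqref{sigma} and \eqref{Q}.

\begin{thm}\label{app-thm}
Let $G:\E^n\to[0,1]$ be a Borel function. Suppose that for each $w\in(0,1]$ the set $\{G\ge w\}$ is covered by balls with $\sum r_i^{n-1}\le C_0(m/w)^{\frac{n-1}{n-2}}$. Then
\[
\int QG\,d\sigma\le C(n,C_0)\,\kappa_n(m).
\]
\end{thm}

We need two lemmas.

\begin{lem}\label{sigma-lem}
For all $z\in\E^n$, all $0<\lambda\le8$ and all lines $L$ through $z$,
\[
{\rm(i)}\ \ \sigma(B(z,\lambda))\lesssim\lambda^{n-1},\qquad
{\rm(ii)}\ \int\frac{d\sigma(y)}{|y-z|^{n-1}}\lesssim\log\frac1m,\qquad
{\rm(iii)}\ \int_{B(z,\lambda)}\frac{d\sigma(y)}{\dist(y,L)}\lesssim\lambda^{n-\frac52}.
\]
\end{lem}

\begin{proof}
The second term of $\sigma$ is an average of the surface measures of spheres with radii in $[1/2,1]$. This gives (i).

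For (ii), use $d\sigma\le2m^{-1}dy$ on $B(z,m)$, and use (i) on the dyadic annuli outside that ball.

For (iii), let $\delta\le\lambda$, and let $\sigma_\delta$ be the measure of $\{y\in B(z,\lambda):\dist(y,L)\le\delta\}$. By (i), $\sigma_\delta\lesssim\lambda\delta^{n-2}$. The integral is bounded by a multiple of the sum of $\sigma_\delta/\delta$ over $\delta=\lambda,\lambda/2,\lambda/4,\dots$. If $n\ge4$, this sum is $\lesssim\lambda^{n-2}$.

If $n=3$, project a sphere of radius $\rho\in[1/2,1]$ along $L$. On each hemisphere the area element is at most $(\rho-|y'|)^{-1/2}dy'$, and this has integral $\lesssim\delta^{3/2}$ over any disk of radius $\delta$. So $\sigma_\delta/\delta\lesssim\min(\lambda,\delta^{1/2})\le\lambda^{1/2}\delta^{1/4}$, and the sum is $\lesssim\lambda^{1/2}$.
\end{proof}

For $0<\delta\le\lambda\le4$ and a bounded Borel function $G\ge0$, define the Nikodym maximal function
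\[
N_{\lambda,\delta}G(x)=\sup_{L\ni x}\ \delta^{1-n}\int_{T(x,L)}G,\qquad T(x,L)=\{z\in B(x,\lambda):\dist(z,L)\le\delta\}.
\]
The next lemma adapts the classical $L^2$ bound for this operator \cite{Cordoba,CDR} to the measure $\sigma$. Its proof is C\'ordoba's argument on intersecting tubes.

\begin{lem}\label{nikodym}
We have
\[
\int N_{\lambda,\delta}G\,d\sigma\lesssim\min\Big\{(\lambda/\delta)^{n-1}\|G\|_1,\ \lambda^{1/4}(\lambda/\delta)^{\frac{n-2}2}\|G\|_2\Big\}.
\]
\end{lem}

\begin{proof}
The supremum may be restricted to countably many directions. So we can choose lines $L_x$ measurably in $x$ that attain at least half of it. Put $T_x=T(x,L_x)$ and $g=\delta^{1-n}\int\one_{T_x}\,d\sigma(x)$. Then $\int N_{\lambda,\delta}G\,d\sigma\le2\int Gg\,dz$. By Lemma~\ref{sigma-lem}(i), $\|g\|_\infty\lesssim(\lambda/\delta)^{n-1}$.

Suppose that $T_x$ meets $T_y$, and let $\alpha$ be the angle between $L_x$ and $L_y$. Then $|x-y|<2\lambda$ and $\dist(y,L_x)\le2\delta+\lambda\sin\alpha$. Therefore
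\[
|T_x\cap T_y|\lesssim\delta^{n-1}\min\Big(\lambda,\frac\delta{\sin\alpha}\Big)\lesssim\frac{\delta^n\lambda}{\dist(y,L_x)} .
\]
By Lemma~\ref{sigma-lem}(iii),
\[
\|g\|_2^2=\delta^{2-2n}\iint|T_x\cap T_y|\,d\sigma(y)\,d\sigma(x)\lesssim\delta^{2-n}\lambda^{n-\frac32}=\lambda^{1/2}(\lambda/\delta)^{n-2}.
\]
H\"older's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{app-thm}]
In this proof constants may depend on $C_0$. Pass to polar coordinates in \eqref{Q}. The part of the cone where $\lambda/2\le|z-x|<\lambda$ lies in a tube of radius $\theta\lambda$. Hence $QF\lesssim\sum_\lambda N_{\lambda,\theta\lambda}F$ for every bounded $F\ge0$, where the sum is over $\lambda=2,1,\frac12,\dots$. By Lemma~\ref{nikodym},
\begin{equation}\label{Qbound}
\int QF\,d\sigma\lesssim\sum_\lambda\min\big\{\theta^{1-n}\|F\|_1,\ \lambda^{1/4}\theta^{1-n/2}\|F\|_2\big\}.
\end{equation}

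For $k\in\mathbb Z$ put $\rho_k=2^k\theta$, $w_k=m\rho_k^{2-n}$ and $E^k=\{G\ge w_k\}$. Let $k_1\ge1$ be the first index with $\rho_{k_1}\ge1$. By hypothesis, $E^k$ is covered by balls with $\sum r_i^{n-1}\lesssim\rho_k^{n-1}$. After subdividing the balls, we may assume $r_i\le\rho_k$. In particular $|E^k|\lesssim\rho_k^n$. Also
\[
G\lesssim m+\sum_{k<0}w_k\one_{E^k}+\max_{0\le k\le k_1}w_k\one_{E^k}.
\]
The operator $Q$ is monotone and subadditive. The constant term contributes $\lesssim m$.

\emph{The terms with $k<0$.} We use \eqref{Qbound} and the inequality $\min(a,b)\le a^{1-1/n}b^{1/n}$ to get
\[
\int Q\one_{E^k}\,d\sigma\lesssim\theta\sum_\lambda\min\{2^{kn},\lambda^{1/4}2^{kn/2}\}\lesssim\theta\,2^{k(n-1/2)} .
\]
Since $w_k=\theta\,2^{k(2-n)}$, these terms contribute $\lesssim\theta^2\sum_{k<0}2^{3k/2}\lesssim\kappa_n(m)$.

\emph{The terms with $0\le k\le k_1$.} Collect the balls of these coverings in one family $\{B_i\}$. Give $B_i$ the weight $w(i)=w_k$ if it comes from the covering of $E^k$. Put
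\[
\Lambda=\sum_{k=0}^{k_1}\rho_k^{3-n},\qquad\text{so that}\quad m\Lambda\lesssim\kappa_n(m)\quad\text{and}\quad\sum_iw(i)^2r_i^{n-1}\lesssim m^2\Lambda .
\]
We now regroup the balls by radius instead of by weight. Let $I_0=\{i:r_i\le\theta\}$, and let $I_j=\{i:\rho_{j-1}<r_i\le\rho_j\}$ for $1\le j\le k_1$. Define
\[
G_j=\sup_{i\in I_j}w(i)\one_{B_i},\qquad G_j^*=\sup_{i\in I_j}w(i)\one_{3B_i},\qquad S_j=\sum_{i\in I_j}w(i)^2r_i^{n-1}.
\]
Then $\max_{0\le k\le k_1}w_k\one_{E^k}\le\sum_jG_j$ and $\|G_j^*\|_2^2\lesssim\rho_jS_j$. We claim that
\begin{equation}\label{Gj}
\int QG_j\,d\sigma\lesssim\rho_j^{\frac{3-n}2}S_j^{1/2}.
\end{equation}
For $j=0$ this follows from the second entry of the minimum in \eqref{Qbound}. For $j\ge1$ we have $G_j^*\ge G_j(z)$ on $B(z,\rho_j)$, for every $z$. So in every direction $v$,
\[
\int_0^2G_j(x+tv)\,dt\lesssim N_{4,\rho_j}G_j^*(x).
\]
Thus $QG_j\lesssim N_{4,\rho_j}G_j^*$, and Lemma~\ref{nikodym} gives \eqref{Gj}. Finally, the Cauchy--Schwarz inequality yields
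\[
\sum_{j=0}^{k_1}\int QG_j\,d\sigma\lesssim\Lambda^{1/2}\Big(\sum_jS_j\Big)^{1/2}\lesssim m\Lambda\lesssim\kappa_n(m).\qedhere
\]
\end{proof}

\end{document}
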